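\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{void}[theorem]{}
\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\ws{\widetilde{S}}
\def\wa{\widetilde{A}}
\def\0{{\bar 0}}
\def\q{\mathfrak{q}}
\def\bc{\mathbf{c}}
\def\K{\mathcal{K}}
\def\NH{\mathrm{NH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lead}{lead}
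\DeclareMathOperator{\Br}{Br}

\title{The refined Brou\'e conjecture for all blocks of double covers of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du and Huang recently established Kessar and Linckelmann's refinement of Brou\'e's abelian defect group conjecture for RoCK blocks of double covers of symmetric and alternating groups. We prove it for all blocks of these groups. The main step shows that, over $\FF_p$, a spin block of a symmetric group is determined by its weight up to splendid Rickard equivalence and an explicit Clifford tensor factor. We also classify the spin blocks of positive weight up to splendid Rickard equivalence over an arbitrary $p$-modular system. Over $\Z_p$ there are four classes in each positive weight, except that there are three in weight $2$ when $p=3$. This disproves and corrects the refined Kessar--Schaps conjecture of Du and Huang.
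\end{abstract}

\tableofcontents

\section{Introduction}

Brou\'e's abelian defect group conjecture is usually stated over large coefficient rings. Kessar and Linckelmann predicted that no assumption on the coefficients is needed:

\begin{conjecture}[The refined Brou\'e conjecture \cite{KeLi}]\label{conj:B}
Let $(K,\O,k)$ be any $p$-modular system and $G$ a finite group. Every block of $\O G$ with abelian defect groups is splendidly Rickard equivalent to its Brauer correspondent.
\end{conjecture}

The known cases include blocks with cyclic or Klein four defect groups \cite{KeLi,H23}, symmetric groups \cite[Theorem 7.6]{CR} and alternating groups \cite{H24}. We use the word ``splendid'' in the same sense as \cite{Boltje,DH}; see \ref{void:splendid}.

Let $\ws_n^+$, $\ws_n^-$ and $\wa_n$ be the double covers of the symmetric and alternating groups. For $p=2$, Du and Huang \cite[Theorem 1.2]{DH} verified Conjecture \ref{conj:B} for these groups. For odd $p$, the blocks which do not come from $S_n$ or $A_n$ are the \emph{spin blocks}. A spin block has a $\bar p$-core $\rho$ and a weight $d$, where $n=|\rho|+dp$, and its defect groups are abelian exactly when $d<p$. It is a \emph{RoCK block} if $\rho$ is $d$-Rouquier (see \ref{void:contents}). By descending equivalences of Kleshchev and Livesey \cite{KL22,KL25} to $\Z_p$, Du and Huang obtained:

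\begin{theorem}[{\cite[Theorem 1.10]{DH}}]\label{thm:DH}
Let $p$ be odd. Over $\FF_p$ and over $\Z_p$, each RoCK block of $\ws_n^\pm$ or $\wa_n$ of weight $0<d<p$ is splendidly Rickard equivalent to its Brauer correspondent.
\end{theorem}

For general spin blocks, Brundan and Kleshchev \cite{BK} and Ebert, Lauda and Vera \cite{ELV} constructed the derived equivalences predicted by Kessar and Schaps \cite{KS}. Together with \cite{KL22} these give Brou\'e's conjecture in the form of a derived equivalence over an algebraically closed field of characteristic $p$. Conjecture \ref{conj:B} asks in addition for splendid complexes defined over $\Z_p$. Our main result settles it for all blocks:

\begin{theorem}\label{thm:main}
For every prime $p$ and every $n$, Conjecture \ref{conj:B} holds for $\ws_n^+$, $\ws_n^-$ and $\wa_n$.
\end{theorem}

From here on $p$ is odd, except in the proof of Theorem \ref{thm:main}. We deduce that theorem from Theorem \ref{thm:DH} and the next result, in which the weight is arbitrary. Write $B^{\rho,d}$ for the spin superblock of $\FF_p\ws_n^+$ labelled by $(\rho,d)$, write $h(\lambda)$ for the number of parts of a partition $\lambda$, and write $C(\q)$ for the Clifford superalgebra of a quadratic form $\q$.

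\begin{theorem}\label{thm:Clifford}
Let $\rho$ be a $\bar p$-core and $d\geq0$. Let $\q_\rho$ be a diagonal quadratic form over $\FF_p$ of dimension $|\rho|-h(\rho)$ and determinant $2^{|\rho|-h(\rho)}\prod_j\rho_j$. Then $B^{\rho,d}$ is splendidly Rickard superequivalent to $B^{\varnothing,d}\otimes C(\q_\rho)$.
\end{theorem}

Du and Huang had suggested reaching Theorem \ref{thm:main} through the following refinement of the Kessar--Schaps conjecture.

\begin{conjecture}[{\cite[Conjecture 1.12]{DH}}]\label{conj:KS}
Take two spin blocks with labels $(\rho,d)$ and $(\rho',d')$ and positive weights, belonging to groups in the same family $\ws^+$, $\ws^-$ or $\wa$. Over $\Z_p$ or $\FF_p$, they are splendidly Rickard equivalent precisely when $d=d'$ and $|\rho|-h(\rho)\equiv|\rho'|-h(\rho')\pmod2$.
\end{conjecture}

It turns out that the discriminant of $\q_\rho$ is a further invariant. Put $\iota=0,1,2$ according as $G$ is $\ws_n^+$, $\wa_n$, $\ws_n^-$. For a strict partition $\lambda$ of any size set
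\begin{equation}\label{eq:invariants}
m_G(\lambda):=|\lambda|-h(\lambda)+\iota,\qquad
\kappa_G(\lambda):=(-1)^{\lfloor m_G(\lambda)/2\rfloor}\,2^{|\lambda|-h(\lambda)}\prod_j\lambda_j .
\end{equation}
For a spin block $B$ of $G$ with $\bar p$-core $\rho$, put $m(B):=m_G(\rho)$ and $\kappa(B):=\kappa_G(\rho)$. The integer $\kappa(B)$ is prime to $p$.

\begin{theorem}\label{thm:class}
Let $(K,\O,k)$ be any $p$-modular system. Let $B$ and $B'$ be spin blocks over $\O$, of positive weights $d$ and $d'$, of any two of the groups $\ws_n^+$, $\ws_n^-$, $\wa_n$ $(n\geq0)$. Then $B$ and $B'$ are splendidly Rickard equivalent if and only if the following hold:
\begin{enumerate}
\item[\rm(i)] $d=d'$;
\item[\rm(ii)] $m(B)\equiv m(B')\pmod 2$;
\item[\rm(iii)] $\kappa(B)\kappa(B')$ is a square in $k$, or else $(p,d)=(3,2)$ and $m(B)$ is even.
\end{enumerate}
The same criterion holds for the corresponding blocks over $k$.
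\end{theorem}

The exception in (iii) comes from the isomorphism $\ws_6^+\cong\ws_6^-$. If $k$ contains $\FF_{p^2}$ then (iii) is automatic, and we get the Kessar--Schaps equivalences in splendid form over $\O$, including those between different families. Over $\Z_p$ we get:

\begin{corollary}\label{cor:four}
Conjecture \ref{conj:KS} fails for every odd $p$ and every $d>0$. The spin blocks of weight $d$ over $\Z_p$ form exactly four splendid Rickard equivalence classes if $(p,d)\neq(3,2)$, and exactly three if $(p,d)=(3,2)$.
\end{corollary}

Our complexes are of the kind introduced by Rickard and by Chuang and Rouquier \cite{CR}, whose odd counterparts are due to \cite{BK,ELV}. We need an explicit version over the prime field, and we prove its invertibility directly. The outline of that proof comes from \cite{CR}: test the complex on modules induced from lowest weight simple modules, and then pass to endomorphism algebras. For the central exactness statement we give a leading term argument which ignores signs, and so covers the even and odd cases together. Our nilHecke generators are built from intertwiners, following the idea of Kang, Kashiwara and Tsuchioka \cite{KKT}. The point here is that, with the right Clifford factor, the construction works over $\Z_p$. The necessity of condition (iii) rests on the Galois action on spin characters, which has also been studied by Brunat and Nath \cite{BN25,BN26}. Theorem \ref{thm:DH} is used only in the proof of Theorem \ref{thm:main}.

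Section \ref{s:prelim} fixes conventions. Section \ref{s:nil} contains the exactness statement, and Section \ref{s:towers} turns it into a Rickard equivalence. Section \ref{s:spin} deals with induction and restriction between spin blocks. Theorems \ref{thm:Clifford} and \ref{thm:main} are proved in Section \ref{s:proofs}, and the classification in Section \ref{s:class}.

\section{Preliminaries}\label{s:prelim}

\begin{void}\textbf{Superalgebras and supermodules.}
Let $k$ be a field of characteristic $p$. Modules are finite-dimensional, and so are all $k$-algebras other than the nilHecke algebras. Tensor products of superalgebras, and outer tensor products $\boxtimes$ of bisupermodules, obey the usual sign rule.

For $A$-supermodules $V,W$ we let $\Hom(V,W)$ be the space of \emph{all} $A$-linear maps, written on the right. It has a natural $\Z/2\Z$-grading, and $V$ is an $(A,\End(V))$-bisupermodule. We treat an $(A,R)$-bisupermodule as an $(A\otimes R^{\rm sop})$-supermodule. Thus a homogeneous morphism $f$ of bisupermodules satisfies $(avr)f=(-1)^{|f||r|}a(vf)r$.

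Let $\Pi$ denote parity shift, and let $\add V$ consist of the direct summands of finite direct sums of copies of $V$ and $\Pi V$. We write $[V]$ for the class of $V$ in the split Grothendieck group modulo the relations $[\Pi V]=[V]$. By the Krull--Schmidt theorem this group is free on the indecomposable objects taken up to $\Pi$. Tensor products respect these classes.
\end{void}

\begin{void}\label{void:covers}\textbf{Double covers and Clifford superalgebras.}
The group $\ws_n^\pm$ is generated by a central involution $z$ and elements $t_1,\dots,t_{n-1}$ with $(t_jt_{j+1})^3=1$ and $t_jt_l=zt_lt_j$ for $|j-l|>1$, where $t_j^2=1$ in $\ws_n^+$ and $t_j^2=z$ in $\ws_n^-$. The preimage of $A_n$ is $\wa_n$. For a coefficient ring $R$ containing $\frac12$ put $RT_n:=R\ws_n^+(1-z)/2$, a superalgebra in which the $t_j$ are odd.

For a diagonal form $\q=\langle a_1,\dots,a_r\rangle$, the superalgebra $C(\q)$ has odd anticommuting generators $\gamma_j$ with $\gamma_j^2=a_j$. Over a finite field, two nondegenerate forms are Witt equivalent if and only if they have the same dimension modulo $2$ and the same signed discriminant $(-1)^{\lfloor r/2\rfloor}a_1\cdots a_r$ modulo squares.

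The assignment $t_j\mapsto(-1)^jt_j\gamma_1$ identifies $k\ws_n^-(1-z)/2$ with $(kT_n\otimes C\langle1\rangle)_\0$, and identifies the two copies of $\wa_n$. Let $z\in H\leq\ws_n^+$, let $H^-\leq\ws_n^-$ be the preimage of $H/\langle z\rangle$, and let $e$ be an even central idempotent of $kH$ with $ze=-e$. Then
\begin{equation}\label{eq:cross}
k(H\cap\wa_n)e=(kHe)_\0,\qquad kH^-e\cong(kHe\otimes C\langle1\rangle)_\0 .
\end{equation}
\end{void}

\begin{void}\label{void:splendid}\textbf{Splendid complexes.}
Let $A,A'$ be symmetric algebras. A \emph{Rickard complex} is a bounded complex $X$ of $(A,A')$-bimodules, projective on both sides, with homotopy equivalences of bimodule complexes $X\otimes_{A'}X^*\simeq A$ and $X^*\otimes_AX\simeq A'$. If $X$ consists of bisupermodules and all the maps are even, we speak of a Rickard \emph{superequivalence}. For blocks of group algebras, $X$ is \emph{splendid} if its terms are $p$-permutation bimodules whose indecomposable summands have twisted diagonal vertices.

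By a \emph{spin algebra} we mean a superalgebra $A=kHe\otimes C(\q)$, where $H$ and $e$ are as in \ref{void:covers} and $\q$ has coefficients in $\FF_p^\times$. It is a direct factor of a twisted group algebra, so it has a symmetrizing form which vanishes on its odd part. A Sylow $p$-subgroup $P$ of $H$ maps into the unit group of $A_\0$. A bimodule over two spin algebras, or over their even parts, is called \emph{splendid} if it has a basis permuted by $P\times P'$ on which $P$ and $P'$ each act freely. This property passes to direct summands and duals, and for blocks of group algebras it agrees with the definition above. We write $A\sim A'$ if $A$ and $A'$ are splendidly Rickard superequivalent. A tensor product of spin algebras is again a spin algebra, through the embedding $kT_n\otimes kT_{n'}\subseteq kT_{n+n'}$.
\end{void}

\begin{lemma}\label{lem:formal}
Let $A,A',A''$ be spin algebras.
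\begin{enumerate}
\item[\rm(i)] A tensor product over $A$ of splendid bimodules is splendid. In particular $\sim$ is an equivalence relation.
\item[\rm(ii)] If $A\sim A'$, then $A\otimes A''\sim A'\otimes A''$.
\item[\rm(iii)] If $\q$ and $\q'$ are Witt equivalent over $k$, then $A\otimes C(\q)\sim A\otimes C(\q')$.
\item[\rm(iv)] If $A\sim A'$ and both have odd units, then $A_\0$ and $A'_\0$ are splendidly Rickard equivalent.
\item[\rm(v)] If $A$ has an odd unit, then the algebras $A_\0$ and $A\otimes C\langle1\rangle$ are splendidly Morita equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The finite group $\widehat H\leq A^\times$ generated by $He$ and the $\gamma_j$ spans $A$, and $Pe$ has index prime to $p$ in it. The element $|\widehat H:Pe|^{-1}\sum_{g\in\widehat H/Pe}g\otimes g^{-1}$ therefore splits the multiplication $A\otimes_{kP}A\to A$. So $X\otimes_AY$ is a direct summand of $X\otimes_{kP}Y$, which has a basis of the required kind.

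(ii) If $X$ gives $A\sim A'$, use $X\boxtimes A''$. It is splendid because $p$-elements are even.

(iii) It suffices to remove a hyperbolic plane. The element $f=(1+\gamma_1\gamma_2)/2$ is a full even idempotent of $C=C\langle1,-1\rangle$ with $fCf=kf$. Use the bimodule $(A\otimes C)f$.

(iv) In the presence of odd units, $(X\otimes_{A'}Y)_\0\cong X_\0\otimes_{A'_\0}Y_\0$. So $X_\0$ is a splendid Rickard complex.

(v) The idempotent $f=(1+\gamma_1)/2$ satisfies $f(A\otimes C\langle1\rangle)f=A_\0f$. It is full, because an odd unit of $A$ conjugates it to $1-f$. Use $(A\otimes C\langle1\rangle)f$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{Rickard}, in the form \cite[Theorem 5.9]{DH}}]\label{thm:lift}
Let $(K,\O,k)$ be any $p$-modular system. A splendid Rickard complex between blocks of group algebras over $k$ lifts to one between the corresponding blocks over $\O$.
\end{theorem}

\section{On nilHecke superalgebras}\label{s:nil}

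\begin{void}\label{void:NH}\textbf{Definition and standard facts.}
Fix $\pi\in\{0,1\}$ and put $\varsigma:=(-1)^\pi$. The superalgebra $\NH_r$ has generators $x_1,\dots,x_r,\tau_1,\dots,\tau_{r-1}$ of parity $\pi$, and relations
\begin{gather}
\tau_j^2=0,\qquad \tau_jx_j-\varsigma x_{j+1}\tau_j=1=x_j\tau_j-\varsigma\tau_jx_{j+1},\label{eq:nh1}\\
\tau_j\tau_{j+1}\tau_j=\tau_{j+1}\tau_j\tau_{j+1},\label{eq:nh2}\\
x_jx_l=\varsigma x_lx_j\ \ (l\neq j),\quad \tau_jx_l=\varsigma x_l\tau_j\ \ (l\neq j,j+1),\quad \tau_j\tau_l=\varsigma\tau_l\tau_j\ \ (|j-l|>1).\label{eq:nh3}
\end{gather}
It is $\Z$-graded by $\deg x_j=1$ and $\deg\tau_j=-1$. It has an anti-automorphism fixing the generators, so each statement about left modules has a version for right modules. We use the following facts; see \cite[Section 2]{KhL} for $\pi=0$ and \cite[Sections 2 and 3]{EKL} for $\pi=1$.
\begin{enumerate}
\item[(a)] A reduced expression for $w\in S_r$ defines $\tau_w$ up to sign. The product $\tau_v\tau_w$ is $\pm\tau_{vw}$ if the lengths add, and is zero otherwise. The elements $x^{\bc}\tau_w$, where $x^\bc=x_1^{c_1}\cdots x_r^{c_r}$, form a basis.
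\item[(b)] Let $w_0$ be the longest element and $x^\circ:=x_1^{r-1}x_2^{r-2}\cdots x_{r-1}$. For a suitable sign, $\omega:=\pm\tau_{w_0}$ satisfies $\omega x^\circ\omega=\omega$. Thus $e:=x^\circ\omega$ and $e':=\omega x^\circ$ are even idempotents, with $\NH_r\omega=\NH_re$ and $\omega\NH_r=e'\NH_r$.
\item[(c)] $\NH_r$ is the algebra of $r!\times r!$ matrices over $e\NH_re$, with $e$ a diagonal matrix unit. The algebra $e\NH_re$ of (odd) symmetric polynomials is non-negatively graded, and equals $ke$ in degree zero.
\end{enumerate}
Hence $\dim\omega V=\dim V/r!$ for every $\NH_r$-module $V$. In a nonzero quotient of $\NH_r$ in which the $x_j$ are nilpotent, all elements of large degree vanish. Such a quotient is therefore a matrix algebra of size $r!$ over a local algebra with residue field $k$.

For $0\leq t\leq r$, let $\omega_{t,r}\in\NH_r$ be the image of $\omega\in\NH_{r-t}$ under the shift of indices by $t$. It supercommutes with $\NH_t$. It is both a left and a right multiple of $\omega_{t',r}$ for $t\leq t'\leq r$, and of $\tau_j$ for $t<j<r$.

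The relations give $\tau_jx_jx_{j+1}=\varsigma x_jx_{j+1}\tau_j$. Together with induction on $|c_j-c_{j+1}|$, this shows that
\begin{equation}\label{eq:dem}
\tau_jv=0\quad\Longrightarrow\quad\tau_jx^\bc v=\sum_{\bc'}\pm x^{\bc'}v.
\end{equation}
Here $\bc'$ runs over the tuples which agree with $\bc$ outside the positions $j,j+1$ and satisfy
\[
c'_j+c'_{j+1}=c_j+c_{j+1}-1,\qquad \min(c_j,c_{j+1})\leq c'_j,\,c'_{j+1}<\max(c_j,c_{j+1}).
\]
If $c_l\leq n-l$ for all $l$, then each $\bc'$ satisfies the same bounds.
\end{void}

\begin{lemma}\label{lem:indep}
Let $\bc$ range over the tuples with $0\leq c_j\leq r-j$ for all $j$.
\begin{enumerate}
\item[\rm(i)] If $V$ is an $\NH_r$-module and $0\neq v\in\omega V$, then the vectors $x^\bc v$ are linearly independent.
\item[\rm(ii)] In any nonzero quotient of $\NH_r$, the elements $x^\bc\tau_w$ $(w\in S_r)$ are linearly independent. So are the elements $\tau_wx^\bc$.
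\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{eq:dem}), the span of these $r!$ vectors contains every $\tau_wx^\circ v$. In a nontrivial relation among the latter, pick $w$ of minimal length with nonzero coefficient and apply $\tau_{w_0w^{-1}}$. This gives $0=\omega x^\circ v=v$. So the span has dimension $r!$.

(ii) In a nontrivial relation, pick $w$ of minimal length among those which occur, and multiply on the right by $\tau_{w^{-1}w_0}$. We obtain a nontrivial relation among the $x^\bc\omega$. The image of $\omega$ is nonzero by (c), so this contradicts (i). The last assertion follows by symmetry.
\end{proof}

The next proposition plays the role of \cite[Theorem 6.6]{CR}.

\begin{proposition}\label{prop:exact}
Let $H_0\to H_1\to\dots\to H_n$ be unital homomorphisms of algebras with $H_n\neq0$. Suppose given compatible unital homomorphisms $\NH_a\to H_a$ under which the $x_j$ become nilpotent, and suppose that $\dim H_a\leq a!\,n!/(n-a)!$ for all $a$.
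\begin{enumerate}
\item[\rm(i)] Each $H_a$ is a quotient of $\NH_a$ of dimension $a!\,n!/(n-a)!$, and is free on both sides over $H_t$ for $t\leq a$.
\item[\rm(ii)] Let $a+b=n$ with $a\leq b$. The $(H_b,H_a)$-bimodules
\[
\K^t:=H_b\omega_{t,b}\otimes_{H_t}\omega_{t,a}H_a\qquad(0\leq t\leq a)
\]
form a complex under the maps $g\otimes h\mapsto g\otimes h$. As a complex of left modules, $\K$ is homotopy equivalent to $W:=\ker(\K^0\to\K^1)$. The module $W$ is a progenerator for $H_b$, and $H_a\to\End_{H_b}(W)$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The elements $x^\bc\tau_w$ with $w\in S_a$ and $c_j\leq n-j$ for $1\leq j\leq a$ are independent in $H_n$, by Lemma \ref{lem:indep}. By the dimension bound they form a basis of $H_a$. Those with $c_1=\dots=c_t=0$ and $w$ minimal in $S_tw$ then form a basis of $H_a$ as a left $H_t$-module. The other side is symmetric.

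(ii) By (b), $\K^t$ is a direct summand of $H_b\otimes_{H_t}H_a$, so it is projective on both sides. It is spanned by tensors $g\tau_{t+1}\otimes\tau_{t+1}h$ if $t+2\leq a$, and these vanish over $H_{t+2}$. So $\K$ is a complex.

\emph{Step 1: reduction to vector spaces.} Let $S$ be the simple right $H_b$-module, of dimension $b!$, and let $M:=H_a\omega_{0,a}$. Put
\[
X_t:=\omega_{t,a}M,\qquad \overline\K^t:=S\otimes_{H_b}\K^t\otimes_{H_a}M=S\omega_{t,b}\otimes_{H_t}X_t .
\]
We have $\dim S\omega_{t,b}=b!/(b-t)!$ and $\dim X_t=n!/(b!\,(a-t)!)$. Since $X_t$ is projective over $H_t$, which has only one indecomposable projective module,
\begin{equation}\label{eq:dimK}
\dim\overline\K^t=\frac{\dim S\omega_{t,b}\cdot\dim X_t}{\dim H_t}=\binom bt\binom{n-t}b .
\end{equation}
Let $v$ span $S\omega_{0,b}$. Lemma \ref{lem:indep}(i) and a dimension count give $S\omega_{t,b}=vH_t$. The vector $v$ is killed by every $\tau_j$. If $b\geq1$ it is also killed by $x_1^b$, because $x_1$ acts nilpotently on the $b$-dimensional space $S\omega_{1,b}$. Therefore $y\mapsto v\otimes y$ identifies $\overline\K^t$ with a quotient $X_t/Y_t$, where
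\begin{equation}\label{eq:Y}
Y_t\supseteq x_1^bX_t+\sum_{j<t}\tau_jX_t\qquad(t\geq1).
\end{equation}
The differential of $\overline\K$ is induced by the inclusions $X_t\subseteq X_{t+1}$.

\emph{Step 2: leading terms.} The vectors $x^\bc\omega_{0,a}$ with $c_j\leq n-j$ form a basis of $M$. Order their exponents lexicographically, comparing $c_a$ first, then $c_{a-1}$, and so on. For a subspace $U\subseteq M$, let $\lead U$ be the set of largest exponents of its nonzero elements, so that $|\lead U|=\dim U$. Put
\[
I_t:=\{\bc\mid 0\leq c_j\leq n-j,\ \ c_{t+1}\leq\dots\leq c_a\},\qquad
J_t:=\{\bc\in I_t\mid b>c_1>\dots>c_t\}.
\]
Since $n-a=b$, counting gives $|I_t|=\dim X_t$ and, by (\ref{eq:dimK}), $|J_t|=\dim\overline\K^t$.

For $\bc\in I_t$ and $r=a-t$ define
\[
\theta_\bc:=x_1^{c_1}\cdots x_t^{c_t}\,\omega_{t,a}\,x_{t+1}^{c_a+r-1}x_{t+2}^{c_{a-1}+r-2}\cdots x_a^{c_{t+1}}\,\omega_{0,a}\in X_t .
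\]
We claim that $\theta_\bc$ has largest exponent $\bc$. For $r\geq1$ write $\omega_{t,a}=\pm\omega_{t,a-1}\tau_{a-1}\cdots\tau_{t+1}$ and expand by (\ref{eq:dem}). Only basis vectors of $M$ occur. After $\tau_{t+1},\dots,\tau_{t+j}$ have been applied, the exponent of $x_{t+j+1}$ is at most $c_a+r-1-j$. Equality holds for exactly one term, in which the exponents originally in positions $t+2,\dots,t+j+1$ have moved one place to the left. As $\omega_{t,a-1}$ does not change the exponent of $x_a$, the claim follows by induction on $r$.

Now let $\bc\in I_t\setminus J_t$, so $t\geq1$. If $c_1\geq b$, then $\theta_\bc\in Y_t$ by (\ref{eq:Y}). Otherwise $c_j\leq c_{j+1}$ for some $j<t$. Replacing $(c_j,c_{j+1})$ by $(c_{j+1}+1,c_j)$ gives a tuple $\bc'\in I_t$, and $\tau_j\theta_{\bc'}\in Y_t$ has largest exponent $\bc$ by (\ref{eq:dem}). Since $\dim Y_t=|I_t|-|J_t|$, we conclude that $\lead Y_t=I_t\setminus J_t$.

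\emph{Step 3: exactness.} For $\bc\in J_t\cap J_{t+1}$, the vectors $\theta_\bc\in X_t$ have distinct largest exponents, none in $\lead Y_{t+1}$. So $\overline\K^t\to\overline\K^{t+1}$ has rank at least $|J_t\cap J_{t+1}|$. For $1\leq t\leq a$, with $J_{a+1}:=\varnothing$, comparing $c_t$ with $c_{t+1}$ shows that
\[
J_t=(J_{t-1}\cap J_t)\sqcup(J_t\cap J_{t+1}).
\]
Hence all the rank bounds are equalities, and $\overline\K$ is exact in positive degrees. As $J_0\setminus J_1=\{(b,\dots,b)\}$, its cohomology in degree zero has dimension one.

The functor $S\otimes_{H_b}-$ kills the differentials of a minimal complex of projectives. It follows that $\K\otimes_{H_a}M$ is homotopy equivalent to the indecomposable projective $H_b\omega_{0,b}$ in degree zero. Since $H_a\cong M^{\oplus a!}$, we get $\K\simeq W\cong(H_b\omega_{0,b})^{\oplus a!}$ as left modules. The exact sequence $0\to W\to\K^0\to\dots\to\K^a\to0$ shows that $W$ is a nonzero projective right $H_a$-module, hence a faithful one. Finally
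\[
\dim\End_{H_b}(W)=(a!/b!)^2\dim H_b=\dim H_a.\qedhere
\]
\end{proof}

\section{On Rickard equivalences for towers of superalgebras}\label{s:towers}

Consider superalgebras $A_0,\dots,A_N$ with even homomorphisms $A_{s-1}\to A_s$, which need not be unital or injective. Put $A_s=0$ for other $s$. We denote an element of $A_t$ and its images by the same letter, and write $1_t$ for the identity of $A_t$. Let
\[
E:=A_{s+1}1_s\otimes_{A_s}-,\qquad F:=1_sA_{s+1}\otimes_{A_{s+1}}- .
\]
Then $E$ is left adjoint to $F$.

\begin{definition}
These data form a \emph{tower} of parity $\pi$ if the following hold.
\begin{enumerate}
\item[(T1)] There are elements $x_s\in1_{s-1}A_s1_{s-1}$ and $\tau_s\in1_{s-1}A_{s+1}1_{s-1}$ of parity $\pi$ which supercommute with $A_{s-1}$, with $x_s$ nilpotent. For all $t\leq u$, the rules $x_j\mapsto1_tx_{t+j}$ and $\tau_j\mapsto1_t\tau_{t+j}$ define a unital homomorphism $\NH_{u-t}\to1_tA_u1_t$.
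\item[(T2)] $E$ is also right adjoint to $F$, with unit and counit given by even bimodule maps.
\item[(T3)] $[FEA_s]-[EFA_s]=(N-2s)[A_s]$ as classes of $(A_s,A_s)$-bisupermodules.
\end{enumerate}
Axiom (T3) implies that
\begin{equation}\label{eq:sl2}
[FEV]-[EFV]=(N-2s)[V]
\end{equation}
for every $(A_s,R)$-bisupermodule $V$. For a \emph{weak tower} we require (T1), (T2), and (\ref{eq:sl2}) for projective $A_s$-supermodules only.
\end{definition}

\begin{void}\label{void:Theta}\textbf{The complex $\Theta$.}
Assume (T1) and (T2). Then $E$ and $F$ are exact and preserve projectives. A homogeneous $h\in\NH_{u-t}$ acts on $E^{u-t}V=A_u1_t\otimes_{A_t}V$ by
\[
R_h:\ g\otimes v\longmapsto(-1)^{|h||v|}gh\otimes v .
\]
This defines a homomorphism $\NH_{u-t}\to\End(E^{u-t}V)$ whose image supercommutes with that of $\End(V)$.

Fix $s\leq s'$ with $s+s'=N$. Let $\omega_{t,u}\in1_tA_u1_t$ be the image of $\omega\in\NH_{u-t}$, and put
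\[
\Theta^t:=A_{s'}\omega_{t,s'}\otimes_{A_t}\omega_{t,s}A_s\qquad(0\leq t\leq s).
\]
This is the direct summand of $A_{s'}1_t\otimes_{A_t}1_tA_s$ cut out by the idempotents $e$ and $e'$ of \ref{void:NH}(b). As for $\K$, the even maps $g\otimes h\mapsto g\otimes h$ make $\Theta$ a complex of $(A_{s'},A_s)$-bisupermodules, projective on both sides. We also write $\Theta$ for the tensor functor. Its right adjoint is given by the complex $\Theta^\vee:=\Hom_{A_{s'}}(\Theta,A_{s'})$. By (T2), the terms of $\Theta^\vee$ are direct summands of the functors $E^{s-t}F^{s'-t}$.
\end{void}

\begin{proposition}\label{prop:derived}
Let $k$ be algebraically closed. For a weak tower, $\Theta$ is an equivalence between the bounded homotopy categories of projective supermodules over $A_s$ and over $A_{s'}$.
\end{proposition}

\begin{proof}
Let $Z$ and $Z'$ be the cones of the unit $1\to\Theta^\vee\Theta$ and the counit $\Theta\Theta^\vee\to1$. Let $L$ be a simple $A_r$-supermodule with $FL=0$. Put $n:=N-2r$ and $V_a:=E^aL$.

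\emph{Step 1: dimensions.} For a supermodule $V$, let $\ch V$ be the function $P\mapsto\dim\Hom(P,V)$ on projective supermodules. By biadjointness, $E$ and $F$ preserve linear relations among these functions, and (\ref{eq:sl2}) holds for all $V$ with $\ch$ in place of $[\ ]$. Induction gives $\ch FV_a=a(n-a+1)\ch V_{a-1}$. Hence
\begin{equation}\label{eq:dims}
\dim F^{a-c}V_a=\dim V_c\prod_{j=c+1}^aj(n-j+1)\qquad(0\leq c\leq a).
\end{equation}
In particular $n\geq0$. Since $\End(V_a)\cong\Hom(L,F^aV_a)$, we have $V_a\neq0$ exactly when $a\leq n$.

Suppose that $r\leq s$. In Steps 2 and 3 we show that $ZV_{s-r}$ and $Z'V_{s'-r}$ are acyclic, using only (T1), (T2) and (\ref{eq:dims}). For this we may assume that $\End(L)=k$. Indeed, otherwise $\End(L)=k\oplus kJ$ with $J$ odd and $J^2=-1$. Then $\gamma_1l:=(-1)^{|l|}lJ$ makes $L$ a supermodule for $A_r\otimes C\langle1\rangle$ with endomorphism algebra $k$. We may replace every $A_u$ by $A_u\otimes C\langle1\rangle$, because all our functors and adjunction maps commute with restriction back to the $A_u$. Once $\End(L)=k$, the underlying module of $L$ is simple, since its socle is graded.

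\emph{Step 2: endomorphism algebras.} Put $H_a:=\End(V_a)$, with the maps $H_a\to H_{a+1}$ given by $E$. The evaluation map
\[
L\otimes H_a=L\otimes\Hom(L,F^aV_a)\longrightarrow F^aV_a
\]
is injective. By (\ref{eq:dims}), Proposition \ref{prop:exact} applies to the $H_a$, and evaluation is then bijective. For $c\leq a\leq n$ consider the bimodule map
\begin{equation}\label{eq:FV}
V_c\otimes_{H_c}H_a\longrightarrow F^{a-c}V_a,\qquad v\otimes h\longmapsto(1\otimes v)h .
\end{equation}
It becomes bijective after applying $F^c$. So its kernel $U$ satisfies $\Hom(U,V_c)\cong\Hom(F^cU,L)=0$. The source is a direct sum of copies of $V_c$, so $U=0$. By (\ref{eq:dims}), the map (\ref{eq:FV}) is an isomorphism.

\emph{Step 3: the unit and counit.} Let $a:=s-r$ and $b:=s'-r$, so $a+b=n$. We have $\Theta^tV_a=0$ for $t<r$, since $F^aV_a$ is a sum of copies of $L$. By (\ref{eq:FV}), for $0\leq c\leq a$ there are isomorphisms
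\[
V_b\otimes_{H_c}H_a\cong E^{b-c}F^{a-c}V_a,\qquad(g\otimes l)\otimes h\longmapsto g\otimes(1\otimes l)h .
\]
They match the idempotents $e,e'$ on the two sides. They commute with the differentials, because the formula does not depend on $c$. Up to a shift of degrees we therefore have
\[
\Theta V_a\cong V_b\otimes_{H_b}\K
\]
as complexes of $(A_{s'},H_a)$-bimodules.

The functor $V_b\otimes_{H_b}-$ is fully faithful on projectives. So Proposition \ref{prop:exact}(ii) shows that, in the homotopy category of modules, $\Theta V_a$ has endomorphism algebra $H_a$ and has no nonzero morphisms to its proper shifts. By adjunction, $\Hom(V_a,ZV_a)$ is acyclic. By (\ref{eq:FV}), the terms of $ZV_a$ are direct summands of sums of copies of $V_a$. Hence $ZV_a$ is contractible. The triangle identity now shows that $Z'\Theta V_a$ is contractible. Since $\Theta V_a$ is homotopy equivalent to a shift of $V_b\otimes_{H_b}W$ and $W$ is a progenerator, $Z'V_b$ is contractible too.

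\emph{Step 4: conclusion.} Let $S$ be a simple supermodule over $A_s$ or $A_{s'}$. Take $j$ maximal with $F^jS\neq0$, and a simple subsupermodule $L$ of $F^jS$. Then $FL=0$ and $S$ is a quotient of $E^jL$. The index $r$ of $L$ is at most $s$; over $A_{s'}$ this follows from $s'-r=j\leq N-2r$. So $S$ is a quotient of a supermodule on which $Z$, respectively $Z'$, is acyclic.

Suppose that $Z$ is not acyclic on all supermodules, and take the largest degree in which its cohomology is not identically zero. Since $Z$ consists of exact functors, cohomology in that degree is a right exact functor. It vanishes on every simple supermodule by the previous paragraph, and hence on every supermodule. This is a contradiction. The same argument applies to $Z'$. For projective $P$, the bounded acyclic complexes $ZP$ and $Z'P$ consist of projectives, so they are contractible.
\end{proof}

\begin{theorem}\label{thm:tower}
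For a tower over any field $k$ of characteristic $p$, the unit $A_s\to\Theta^\vee\otimes_{A_{s'}}\Theta$ and the counit $\Theta\otimes_{A_s}\Theta^\vee\to A_{s'}$ are homotopy equivalences of complexes of bisupermodules.
\end{theorem}

\begin{proof}
The axioms survive field extension, and contractibility can be tested after it. So let $k$ be algebraically closed. Fix $c\in\{s,s'\}$, and define $(A_u,A_c)$-bisupermodules and superalgebras by
\[
M_u:=\bigoplus_{0\leq t\leq\min(u,c)}E^{u-t}F^{c-t}A_c,\qquad\Lambda_u:=\End(M_u).
\]
Then $EM_u$ is a direct summand of $M_{u+1}$. By (\ref{eq:sl2}) and induction, $FE^jV$ lies in $\add(E^jFV\oplus E^{j-1}V)$ for $j\geq1$. So $FM_{u+1}\in\add M_u$.

Applying $E$ and extending by zero defines homomorphisms $\Lambda_u\to\Lambda_{u+1}$. The endomorphisms $R_{x_1}$ of $EM_{u-1}$ and $R_{\tau_1}$ of $E^2M_{u-1}$ satisfy (T1) for this sequence. The functor $M_u\otimes_{\Lambda_u}-$ identifies projective $\Lambda_u$-supermodules with $\add M_u$, and the isomorphisms
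\[
M_u\otimes_{\Lambda_u}\Lambda_u1_t\otimes_{\Lambda_t}P\cong E^{u-t}(M_t\otimes_{\Lambda_t}P)
\]
commute with the $R_h$. So these equivalences intertwine the two functors $E$ together with their nilHecke actions. They therefore also intertwine the right adjoints $F$, with their units and counits.

Natural transformations between tensor functors on projectives are the same as bimodule maps. Hence (T2) passes to the $\Lambda_u$, as does (\ref{eq:sl2}) for projectives, and the $\Lambda_u$ form a weak tower. The equivalences also intertwine the two complexes $\Theta$. Indeed, $\Theta^t$ is cut out of $E^{s'-t}F^{s-t}$ by $R_e$ and the adjoint of $R_{e'}$, and the differential is induced by the counit $EF\to1$.

By Proposition \ref{prop:derived}, $\Theta:K^b(\add M_s)\to K^b(\add M_{s'})$ is an equivalence. The functor $\Theta^\vee$ restricts to a right adjoint of it, so the unit and counit are isomorphisms on these categories. Evaluate the unit at $A_s$ when $c=s$, and the counit at $A_{s'}$ when $c=s'$.
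\end{proof}

\section{On spin blocks of \texorpdfstring{$\ws_n^\pm$ and $\wa_n$}{the double covers}}\label{s:spin}

In this section and the next, $k=\FF_p$. Put $\ell:=(p-1)/2$.

\begin{void}\label{void:blocks}\textbf{Spin characters and spin blocks.}
Let $G$ be $\ws_n^\pm$ or $\wa_n$, with $n\geq2$. In the notation (\ref{eq:invariants}), Schur's character formulas say the following \cite{Schur}; see also \cite[Chapter 8]{HH} and \cite[Section 2.2]{BN26}. A strict partition $\lambda$ of $n$ with $m_G(\lambda)$ even labels one irreducible spin character of $G$, which is rational. If $m_G(\lambda)$ is odd, then $\lambda$ labels two, each with field of values $\Q(\sqrt{\kappa_G(\lambda)})$.

A \emph{$p$-bar} is removed from $\lambda$ by subtracting $p$ from a part, by deleting a part $p$, or by deleting two parts with sum $p$, provided the result is strict. The process ends at the $\bar p$-core $\rho$ after $d$ steps, where $d$ is the weight. We use these facts from \cite{Hum,Ca,K96}, collected in \cite[Sections 6 and 7]{DH}.
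\begin{enumerate}
\item[(a)] The characters with core $\rho$ and weight $d$ define a central idempotent $e_{\rho,d}$, the same for all three groups. It lies in $\Z_p\wa_n$ \cite[Proposition 6.8]{DH}, and it is primitive among even central idempotents. We put $B^{\rho,d}:=kT_ne_{\rho,d}$.
\item[(b)] If $d>0$, then $e_{\rho,d}$ is a block of $G$ over any $p$-modular system. A Sylow $p$-subgroup $D$ of the subgroup supported on the last $dp$ letters is a defect group, and $\Br_D(e_{\rho,d})=e_{\rho,0}$. If $d=0$, the characters have defect zero.
\end{enumerate}
\end{void}

\begin{void}\label{void:contents}\textbf{Residues.}
The boxes in a row of length $a$ have \emph{contents} $0,1,\dots,a-1$. The \emph{residue} of a content $c$ is the $i\in\{0,\dots,\ell\}$ with $c\equiv i$ or $c\equiv-1-i\pmod p$. Put $q_i:=i(i+1)/2$. The $q_i$ are distinct modulo $p$, and $c(c+1)/2\equiv q_i$ when $c$ has residue $i$.

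Let $\epsilon_0,\dots,\epsilon_\ell$ be the standard basis of $\Z^{\ell+1}$. The \emph{residue vector} $\alpha(\lambda)=\sum_i\alpha_i\epsilon_i$ counts the boxes of $\lambda$ of each residue. For $1\leq j\leq\ell$, let $r_j$ be the number of parts congruent to $j$ minus the number congruent to $-j$ modulo $p$. Removing a $p$-bar preserves the $r_j$ and subtracts $\delta:=2\epsilon_0+\dots+2\epsilon_{\ell-1}+\epsilon_\ell$ from $\alpha$.

The $\bar p$-cores correspond bijectively to the vectors $(r_j)\in\Z^\ell$. For each $j$, the core contains the $|r_j|$ smallest positive integers congruent to $\pm j$, the sign being that of $r_j$. The core is \emph{$d$-Rouquier} if $r_1\geq d$ and $r_{j+1}\geq r_j+d-1$ for all $j<\ell$. Counting boxes in the core gives, for $\lambda$ of weight $d$,
\begin{equation}\label{eq:content}
\alpha(\lambda)=\sum_{j=1}^\ell r_j(\epsilon_0+\dots+\epsilon_{j-1})+\Big(d+\sum_{j=1}^\ell\binom{r_j}2\Big)\delta .
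\end{equation}
Hence
\begin{equation}\label{eq:inverse}
r_j=\alpha_{j-1}-\alpha_j\ \ (j<\ell),\qquad r_\ell=\alpha_{\ell-1}-2\alpha_\ell,\qquad d=\alpha_\ell-\sum_j\binom{r_j}2 .
\end{equation}
This recovers the result of Morris and Yaseen \cite{MY} that $\alpha$ and $(\rho,d)$ determine each other. We write $e_\alpha$ and $B_\alpha$ for $e_{\rho,d}$ and $B^{\rho,d}$, and take both to be zero if $\alpha$ is not a residue vector. Set
\[
\wt_0(\alpha):=1-2r_1,\qquad\wt_i(\alpha):=r_i-r_{i+1}\ \ (0<i<\ell),\qquad\wt_\ell(\alpha):=r_\ell .
\]
By (\ref{eq:inverse}), $\wt_i(\alpha+\epsilon_i)=\wt_i(\alpha)-2$.
\end{void}

\begin{void}\label{void:branch}\textbf{Branching.}
Let $\chi_\lambda$ be the sum of the irreducible spin characters of $\ws_n^+$ labelled by $\lambda$, and put $v_\lambda:=2^{\lfloor(|\lambda|-h(\lambda))/2\rfloor}\chi_\lambda$. If $\lambda$ arises from the strict partition $\mu$ by adding a box of content $c$, put $E^{(c)}v_\mu=v_\lambda$, and put $F^{(c)}v_\lambda=2v_\mu$ if $c>0$ and $F^{(0)}v_\lambda=v_\mu$ if $c=0$. In all other cases these operators give zero. The branching rule \cite[Chapter 10]{HH} says that induction is $\sum_cE^{(c)}$ and restriction is $\sum_cF^{(c)}$.

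Let $\beta_c$ be $1$ if $c$ is a part of $\lambda$, and $0$ otherwise. The commutator $[F^{(c)},E^{(c')}]$ is zero for $c\neq c'$. For $c=c'$ it multiplies $v_\lambda$ by $2(\beta_c-\beta_{c+1})$ if $c>0$, and by $1-2\beta_1$ if $c=0$. Let $E_i$ and $F_i$ be the sums of these operators over the contents of residue $i$. Adding up, we find
\begin{equation}\label{eq:comm}
[F_i,E_i]\,v_\lambda=\nu_i\wt_i(\alpha(\lambda))\,v_\lambda,\qquad\text{where }\nu_0=1\text{ and }\nu_i=2\text{ for }i>0.
\end{equation}
\end{void}

\begin{lemma}\label{lem:string}
Let $\alpha$ be a residue vector and $0\leq i\leq\ell$.
\begin{enumerate}
\item[\rm(i)] The residue vectors in $\alpha+\Z\epsilon_i$ form a string $\alpha^s=\alpha^0+s\epsilon_i$, $0\leq s\leq N$, with $\wt_i(\alpha^s)=N-2s$.
\item[\rm(ii)] The blocks labelled by $\alpha^s$ and $\alpha^{N-s}$ have the same weight $d$.
\item[\rm(iii)] If the core of $\alpha$ is not empty, then $\wt_j(\alpha)<0$ for some $j$.
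\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fixing the number of boxes of residue different from $i$ bounds the largest part. So the $v_\lambda$ with $\alpha(\lambda)\in\alpha+\Z\epsilon_i$ span a finite-dimensional space. By (\ref{eq:comm}) it is an $\mathfrak{sl}_2$-module, whose weights all have the same parity. They therefore form an unbroken string symmetric about zero.

(ii) Adding $\wt_i(\alpha)\epsilon_i$ to $\alpha$ replaces $r_1$ by $1-r_1$ if $i=0$, and swaps $r_i$ and $r_{i+1}$ if $0<i<\ell$. If $i=\ell$, it replaces $(r_\ell,\alpha_\ell)$ by $(-r_\ell,\alpha_\ell+r_\ell)$. In each case $d$ is unchanged, by (\ref{eq:inverse}).

(iii) Otherwise $0\geq r_1\geq\dots\geq r_\ell\geq0$.
\end{proof}

\begin{void}\label{void:JM}\textbf{Jucys--Murphy elements.}
Define odd elements of $\Z_pT_n$ by $\xi_1=0$ and $\xi_{j+1}=t_j-t_j\xi_jt_j$, and put $u_j:=\xi_j^2$. The element $\xi_j$ supercommutes with $\Z_pT_{j-1}$. So the $\xi_j$ anticommute with each other, $t_j$ anticommutes with $\xi_l$ for $l\neq j,j+1$, and
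\begin{equation}\label{eq:JM}
t_j\xi_j+\xi_{j+1}t_j=1=\xi_jt_j+t_j\xi_{j+1},\qquad t_ju_j-u_{j+1}t_j=\xi_j-\xi_{j+1}=u_jt_j-t_ju_{j+1}.
\end{equation}
Let $e(\lambda)\in\Q_pT_n$ be the central idempotent of $\chi_\lambda$. If $\lambda$ arises from $\mu$ by adding a box of content $c$, then
\[
u_n\,e(\mu)e(\lambda)=\tfrac12c(c+1)\,e(\mu)e(\lambda).
\]
These facts go back to Nazarov and Sergeev; see \cite[Section 22.3]{Kl} and \cite[Section 7]{WW}. We draw two consequences.
\begin{enumerate}
\item[(a)] If $e_\alpha\in\Z_pT_n$, then $e_\alpha=\sum_ie_\alpha e_{\alpha+\epsilon_i}$, and $(u_{n+1}-q_i)e_\alpha e_{\alpha+\epsilon_i}$ is nilpotent modulo $p$. Moreover $e_\alpha e_{\alpha+s\epsilon_i}=e_\alpha e_{\alpha+\epsilon_i}\cdots e_{\alpha+s\epsilon_i}$.
\item[(b)] The $u_j$ are simultaneously diagonalizable over $\Q_p$, and their joint eigenvalues are read off from the contents of standard shifted tableaux. Consecutive entries of such a tableau have different contents. The entries $j$ and $j+2$ have the same content only if $j,j+1,j+2$ have contents $0,1,0$. So $u_j-u_{j+1}$ is invertible in $\Q_pT_n$, and $u_j-u_{j+2}$ is invertible wherever $j,j+1,j+2$ all have the same residue.
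\end{enumerate}
\end{void}

\begin{lemma}\label{lem:Mackey}
Let $\alpha$ be a residue vector and $\alpha^\pm:=\alpha\pm\epsilon_i$. As classes of $(B_\alpha,B_\alpha)$-bisupermodules,
\[
[e_\alpha B_{\alpha^+}e_\alpha]-[B_\alpha e_{\alpha^-}\otimes_{B_{\alpha^-}}e_{\alpha^-}B_\alpha]=\nu_i\wt_i(\alpha)\,[B_\alpha].
\]
\end{lemma}

\begin{proof}
Let $B_\alpha\subseteq T:=kT_n$. The case $n=0$ is clear, so let $n\geq1$. The double coset decomposition shows that the odd morphism
\[
\mu:T\otimes_{kT_{n-1}}T\longrightarrow kT_{n+1},\qquad g\otimes h\longmapsto(-1)^{|h|}gt_nh,
\]
is an isomorphism onto a complement of $T$. Work in the category of $(T,T)$-bisupermodules modulo the morphisms which factor through $\add T$. There $\mu$ is invertible.

We claim that $\mu$ intertwines $g\otimes h\mapsto g\otimes u_nh$ with left multiplication by $u_{n+1}$, and $g\otimes h\mapsto gu_n\otimes h$ with right multiplication by $u_{n+1}$. By (\ref{eq:JM}), the error in both cases is
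\[
g\otimes h\longmapsto(-1)^{|h|}g\xi_nh-gh\xi_{n+1},
\]
and each of its two terms factors through $T$. This proves the claim.

The projections onto the generalized $(q_i,q_i)$-eigenspaces of these two commuting pairs of operators are given by a common polynomial. So their images are isomorphic in the quotient category. By \ref{void:JM}(a), multiplying the images by $e_\alpha$ on both sides gives the two bisupermodules in the statement. As $B_\alpha$ is an indecomposable bisupermodule, the Krull--Schmidt theorem shows that their classes differ by a multiple of $[B_\alpha]$. Both are reductions of the analogous $\Z_p$-lattices, so the multiple can be computed from dimensions in characteristic zero. It is $\nu_i\wt_i(\alpha)$, by (\ref{eq:comm}) applied to the regular character of the superblock.
\end{proof}

\section{The nilHecke action over \texorpdfstring{$\Z_p$}{Zp}, and proofs of Theorems \ref{thm:Clifford} and \ref{thm:main}}\label{s:proofs}

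\begin{void}\label{void:setup}\textbf{The tower attached to a string.}
Fix a residue $i$ and a string $\alpha^0,\dots,\alpha^N$ as in Lemma \ref{lem:string}, with $B_{\alpha^0}\subseteq kT_n$. Put $q:=q_i$ and $b_s:=e_{\alpha^s}$. Until the end of Proposition \ref{prop:istower} we abbreviate $t_{n+s},\xi_{n+s},u_{n+s}$ to $t_s,\xi_s,u_s$. Define
\[
A_s:=B_{\alpha^s}\otimes C_s,\qquad
C_s:=\begin{cases}k&\text{if }i=0,\\ C\langle-q,\dots,-q\rangle\text{ on generators }\gamma_1,\dots,\gamma_s&\text{if }i\neq0.\end{cases}
\]
We construct elements in the corresponding $\Z_p$-orders and then reduce them modulo $p$. A power series over $\Z_p$ can be evaluated at commuting elements which are nilpotent modulo $p$. All square roots below are given by the binomial series for $(1+X)^{\pm1/2}$, which has coefficients in $\Z_p$.

If $i=0$, put $f_s:=b_{s-1}b_s$. If $i\neq0$, put $y_s:=\xi_s\gamma_s$. The $y_s$ are even, commute with each other, and satisfy $y_s^2=qu_s$. By \ref{void:JM}(a) we can then define
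\[
f_s:=\tfrac12\big(1+q^{-1}y_s(u_s/q)^{-1/2}\big)\,b_{s-1}b_s .
\]
In both cases $f_s$ is an even idempotent commuting with $A_{s-1}$, and we map $A_{s-1}\to A_s$ by $a\mapsto af_s$. If $i\neq0$, then $(y_s-q)f_s$ is nilpotent modulo $p$, and
\begin{equation}\label{eq:flip}
\gamma_sf_s\gamma_s^{-1}=b_{s-1}b_s-f_s .
\end{equation}
\end{void}

\begin{proposition}\label{prop:istower}
The superalgebras $A_0,\dots,A_N$ form a tower, of parity $1$ if $i=0$ and of parity $0$ otherwise.
\end{proposition}

\begin{proof}
(T2) The algebras have even symmetrizing forms, and $A_{s+1}1_s$ is projective on both sides with dual $1_sA_{s+1}$. So $E$ and $F$ are biadjoint by even maps.

(T3) For $i=0$ this is Lemma \ref{lem:Mackey}. Let $i\neq0$, and let $U^+$ and $U^-$ be the two bisupermodules on the left side of that lemma for $\alpha=\alpha^s$. By (\ref{eq:flip}),
\begin{align*}
4[FEA_s]&=[b_sA_{s+1}b_s]=[U^+\boxtimes C_{s+1}]=2[U^+\boxtimes C_s],\\
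4[EFA_s]&=[A_sb_{s-1}\otimes_{A_{s-1}}b_{s-1}A_s]=[U^-\boxtimes(C_s\otimes_{C_{s-1}}C_s)]=2[U^-\boxtimes C_s].
\end{align*}
The second line is zero for $s=0$. Its last step uses $C_1\otimes_kC_1\cong C_1\oplus\Pi C_1$, which holds because $C_1\otimes C_1^{\rm sop}\cong\End(k^{1|1})$. Since $[U^+]-[U^-]=2(N-2s)[B_{\alpha^s}]$, we obtain (T3).

(T1) By \ref{void:JM}(b), the intertwiner
\[
\phi_s:=t_s-\frac{\xi_s-\xi_{s+1}}{u_s-u_{s+1}}
\]
exists over $\Q_p$. By (\ref{eq:JM}) it satisfies $\phi_s\xi_s=-\xi_{s+1}\phi_s$ and $\phi_s\xi_{s+1}=-\xi_s\phi_s$. It therefore anticommutes with the fraction, and $t_s^2=1$ gives
\begin{equation}\label{eq:phi}
\phi_s^2=1-\frac{u_s+u_{s+1}}{(u_s-u_{s+1})^2}.
\end{equation}
We define $x_s$, and then elements $\psi_s,g_s,\partial_s$ in the corner cut out by $f:=f_sf_{s+1}$. In both cases we shall put
\[
\tau_s:=g_s\psi_s+\partial_s .
\]

\emph{The case $i=0$.} Let $v_s$ be the power series in $u_sf_s$ without constant term such that $v_s+2v_s^2=u_sf_s$. Put $x_s:=\xi_s(1+2v_s)^{-1/2}f_s$, so that $x_s^2=v_s$. With $\Sigma:=v_s+v_{s+1}$ and $\Delta:=v_s-v_{s+1}$ we have
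\[
u_s-u_{s+1}=\Delta(1+2\Sigma),\qquad u_s+u_{s+1}=\Sigma+\Sigma^2+\Delta^2 .
\]
So $\Delta$ is invertible over $\Q_p$. Set
\[
\psi_s:=\phi_sf,\qquad g_s:=\frac{1+2\Sigma}{\big((1+\Sigma)(1-4\Delta^2)\big)^{1/2}},\qquad\partial_s:=\frac{x_s-x_{s+1}}\Delta .
\]
Then (\ref{eq:phi}) becomes $g_s^2\psi_s^2=-\Sigma/\Delta^2=-\partial_s^2$. Furthermore
\[
\tau_s=g_st_s+\frac{1-G_+}\Delta\,x_s-\frac{1-G_-}\Delta\,x_{s+1},\qquad
G_\pm:=\Big(\frac{1+\Sigma\pm\Delta}{(1+\Sigma)(1-4\Delta^2)}\Big)^{1/2}.
\]
The power series $1-G_\pm$ are divisible by $\Delta$, so $\tau_s$ is defined over $\Z_p$.

\emph{The case $i\neq0$.} Put $x_s:=(y_s-q)f_s$ and $\Gamma_s:=\gamma_s-\gamma_{s+1}$. Then $\Gamma_s^2=-2q$, and $\phi_s\Gamma_s$ interchanges $y_s$ with $y_{s+1}$, so it commutes with $f$. With $\Sigma:=y_s+y_{s+1}$ and $\Delta:=y_s-y_{s+1}$ we have
\[
u_s-u_{s+1}=\Sigma\Delta/q,\qquad u_s+u_{s+1}=(\Sigma^2+\Delta^2)/2q .
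\]
In the corner, $\Sigma$ is invertible over $\Z_p$, while $\Delta$ is nilpotent modulo $p$ and invertible over $\Q_p$. Set
\[
\psi_s:=\phi_s\Gamma_sf,\qquad g_s:=q^{-1}\big(1+\Delta^2(\Sigma^{-2}-2q^{-1})\big)^{-1/2},\qquad\partial_s:=\Delta^{-1}.
\]
By (\ref{eq:phi}), $\psi_s^2=2q\phi_s^2=2q-q^2\Delta^{-2}-q^2\Sigma^{-2}$, so again $g_s^2\psi_s^2=-\partial_s^2$. The elements $\xi_s\gamma_{s+1}$ and $\xi_{s+1}\gamma_s$ anticommute with $y_s$, whence $f(\xi_s-\xi_{s+1})\Gamma_sf=\Sigma$. Thus $\psi_s=ft_s\Gamma_sf-q\Delta^{-1}$, and
\[
\tau_s=g_s\,ft_s\Gamma_sf+\frac{1-qg_s}\Delta
\]
is defined over $\Z_p$.

\emph{The relations.} In both cases $x_s$ is nilpotent modulo $p$, and $x_s$ and $\tau_s$ supercommute with $A_{s-1}$. This gives (\ref{eq:nh3}). The other relations may be checked over $\Q_p$. We have
\[
\psi_sx_s=\varsigma x_{s+1}\psi_s,\quad\psi_sx_{s+1}=\varsigma x_s\psi_s,\quad\psi_s\partial_s=-\partial_s\psi_s,\quad
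\partial_sx_s-\varsigma x_{s+1}\partial_s=1=x_s\partial_s-\varsigma\partial_sx_{s+1},
\]
and $g_s$ commutes with all these elements. Together with $g_s^2\psi_s^2=-\partial_s^2$, this proves (\ref{eq:nh1}).

For (\ref{eq:nh2}), call three consecutive indices $1,2,3$ and work in the corner cut out by $f_1f_2f_3$. Say that an element $a$ has \emph{type} $w\in S_3$ if $au_j=u_{w(j)}a$ for $j=1,2,3$. By \ref{void:JM}(b), the elements $u_1,u_2,u_3$ are diagonalizable with invertible differences. So the spaces of elements of the six types form a direct sum. The elements $\phi_j,\psi_j$ have type $(j,j+1)$, while $t_j-\phi_j$, $g_j$ and $\partial_j$ have trivial type.

Let $\beta:=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$. From (\ref{eq:nh1}) and (\ref{eq:nh3}),
\[
\tau_1\tau_2\tau_1x_1=\tau_1\tau_2+\varsigma x_3\tau_1\tau_2\tau_1,\qquad
\tau_2\tau_1\tau_2x_1=\tau_1\tau_2+\varsigma x_3\tau_2\tau_1\tau_2 .
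\]
So $\beta x_1=\varsigma x_3\beta$, and symmetrically $\beta x_3=\varsigma x_1\beta$. Now $u_j=x_j^2+2x_j^4$ if $i=0$, and $u_j=(x_j+q)^2/q$ otherwise. Hence $\beta u_1=u_3\beta$ and $\beta u_3=u_1\beta$, which forces $\beta$ to equal its component of type $(1,3)$. That component is
\[
g_{12}g_{13}g_{23}\,(\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2),
\]
where $g_{jl}$ is the symmetric series defining $g_s$, evaluated at the indices $j,l$. Taking components of type $(1,3)$ in $t_1t_2t_1=t_2t_1t_2$, after multiplying by $b_0b_3$, gives $\phi_1\phi_2\phi_1=\phi_2\phi_1\phi_2$ there. For $i\neq0$ we also have $\Gamma_1\Gamma_2\Gamma_1=2q(\gamma_1-\gamma_3)=\Gamma_2\Gamma_1\Gamma_2$. So $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Clifford}]
In the setting of \ref{void:setup}, the bimodules $A_{s'}1_t$ and $1_tA_s$ are splendid. So $\Theta$ is splendid by Lemma \ref{lem:formal}(i). The symmetrizing form identifies $\Theta^\vee$ with $\Theta^*$. Theorem \ref{thm:tower} and Proposition \ref{prop:istower} thus give $A_s\sim A_{N-s}$.

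For a residue vector $\alpha$, let $\q(\alpha)$ be the orthogonal sum of $\alpha_i$ copies of $\langle q_i\rangle$ for each $1\leq i\leq\ell$. Let $-\q(\alpha)$ be the form with the opposite coefficients. By Lemma \ref{lem:formal}(ii), the $\sim$-class of $B_\alpha\otimes C(-\q(\alpha))$ does not change when $\alpha^s$ is replaced by $\alpha^{N-s}$. By Lemma \ref{lem:string}, such replacements preserve the weight, and one of them lowers the number of boxes unless the core is empty. So if $\alpha$ has label $(\rho,d)$, induction gives
\[
B^{\rho,d}\otimes C(-\q(\alpha))\sim B^{\varnothing,d}\otimes C(-\q(d\delta)).
\]
Now $\alpha=\alpha(\rho)+d\delta$. Tensoring with $C(\q(\alpha))$ and using Lemma \ref{lem:formal}(iii), we get
\begin{equation}\label{eq:global}
B^{\rho,d}\sim B^{\varnothing,d}\otimes C(\q(\alpha(\rho))).
\end{equation}

It remains to identify the form. Consider a part $a=a_0+jp$ of $\rho$, where $0<a_0<p$. It contributes $j(p-2)+a_0-1=a-1-2j$ to the dimension. The product $\prod_{c=1}^{a_0-1}c(c+1)$ equals $a_0$ up to a square, and the product over $1\leq c\leq p-2$ equals $-1$ up to a square. So the part contributes $2^{a-1}(-1)^ja$ to the determinant, modulo squares. After adding $j$ hyperbolic planes for each such part, $\q(\alpha(\rho))$ becomes isometric to $\q_\rho$. Apply Lemma \ref{lem:formal}(iii) once more.
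\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $p=2$ is \cite[Theorem 1.2]{DH}. For odd $p$, the blocks on which $z$ acts trivially are covered by \cite[Theorem 7.6]{CR} and \cite{H24}, and a block of defect zero is its own Brauer correspondent. So consider a spin block with label $(\rho,d)$, where $0<d<p$. By extension of scalars and Theorem \ref{thm:lift}, it is enough to work over $\FF_p$.

Let $(r_j)$ be the vector of $\rho$. Choose a $d$-Rouquier core $\rho'$ whose vector satisfies $r'_j\equiv r_j\pmod8$ for all $j$. By (\ref{eq:content}), $\alpha(\rho')\equiv\alpha(\rho)\pmod4$. Every form $\langle a,a,a,a\rangle$ is hyperbolic over $\FF_p$, so $\q(\alpha(\rho))$ and $\q(\alpha(\rho'))$ are Witt equivalent. Applying (\ref{eq:global}) in weights $d$ and $0$ gives
\[
B^{\rho,d}\sim B^{\rho',d},\qquad B^{\rho,0}\sim B^{\rho',0}.
\]

Let $b^{\rho,d}:=kN_{\ws_n^+}(D)e_{\rho,0}$ be the Brauer correspondent of $B^{\rho,d}$. The normalizer is generated by $\ws^+_{|\rho|}$ and the normalizer of $D$ on the last $dp$ letters. Hence $b^{\rho,d}\cong B^{\rho,0}\otimes b^{\varnothing,d}$, and Lemma \ref{lem:formal}(ii) gives $b^{\rho,d}\sim b^{\rho',d}$.

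Since $d>0$, the superalgebras $B^{\rho,d}$, $B^{\rho',d}$, $b^{\rho,d}$ and $b^{\rho',d}$ have odd units. By (\ref{eq:cross}) and Lemma \ref{lem:formal}(ii),(iv), both equivalences carry over to the families $\wa$ and $\ws^-$. So in each of the three families, the blocks labelled $(\rho,d)$ and $(\rho',d)$ are splendidly Rickard equivalent, and so are their Brauer correspondents. Composing these equivalences with that of Theorem \ref{thm:DH} for $(\rho',d)$ finishes the proof.
\end{proof}

\section{Invariants of spin blocks, and proof of Theorem \ref{thm:class}}\label{s:class}

We recover $m(B)$ modulo $2$ from the fusion system, and $\kappa(B)$ from the character values of a local block.

\begin{void}\label{void:local}\textbf{Notation.}
Let $B$ be a spin block of $G$ with label $(\rho,d)$, where $d>0$, over a splitting $p$-modular system. Put $r:=|\rho|$. Write $G_j$ for the group on $j$ letters in the same family as $G$. Fix a maximal $B$-Brauer pair $(D,e_D)$, and for $Q\leq D$ let $(Q,e_Q)$ be the Brauer pair contained in it. We identify $p$-subgroups of $G$ with their images in $S_n$.

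An orbit of length $p^j$ contributes at most $j$ to the rank of an elementary abelian permutation group, and $j<p^{j-1}$ for $j\geq2$. Two $p$-cycles in a $p$-group are disjoint or generate the same subgroup. So $D$ has exactly one elementary abelian subgroup $V$ of rank $d$, and it is generated by $d$ disjoint $p$-cycles. The group of automorphisms of $V$ induced by $S_n$ is $\mathcal W=C_{p-1}\wr S_d$. Let $\mathcal W^+$ be the subgroup of index two induced by even permutations of the $dp$ moved letters.
\end{void}

\begin{lemma}\label{lem:local}
Let $\mathcal W_B:=N_G(V,e_V)/C_G(V)$.
\begin{enumerate}
\item[\rm(i)] $\mathcal W_B=\mathcal W$ if $m(B)$ is even, and $\mathcal W_B=\mathcal W^+$ if $m(B)$ is odd.
\item[\rm(ii)] If $(p,d)\neq(3,2)$, the subgroups generated by $p$-cycles form the only $\mathcal W_B$-orbit of length $d$ on the subgroups of order $p$ of $V$.
\item[\rm(iii)] If $Q\leq V$ is generated by $d-1$ disjoint $p$-cycles, then $C_G(Q)\cong Q\times G_{r+p}$ and $e_Q=e_{\rho,1}$.
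\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_G(V)=V\times G_r$ and $C_G(D)=Z(D)\times G_r$. So $e_V=e_D$ is a block of $G_r$, and it is a summand of $e_{\rho,0}$ by \ref{void:blocks}(b).

(i) Even elements supported on the moved letters centralize $G_r$, so $\mathcal W^+\leq\mathcal W_B$. Let $G=\ws_n^\pm$. An odd element supported on the moved letters twists the spin characters of $G_r$ by the sign character. It fixes $e_V$ exactly when $r-h(\rho)$ is even. Now let $G=\wa_n$. Such an odd element has to be multiplied by an odd element of $\ws_r^+$. One which fixes $e_V$ exists exactly when $r-h(\rho)$ is odd. In both cases the condition says that $m(B)$ is even.

(ii) Let $d\geq2$, the other case being trivial. Every subgroup of order $p$ is stabilized by an element of $\mathcal W\setminus\mathcal W^+$. Use a $(p-1)$-cycle on an orbit of $V$ which the subgroup fixes pointwise, or, if there is none, a suitable interchange of two orbits. So $\mathcal W$ and $\mathcal W^+$ have the same orbits. Their lengths are $\binom dj(p-1)^{j-1}$ for $1\leq j\leq d$, where $j$ is the number of $p$-cycles in a generator. For $j\geq2$ this exceeds $d$, unless $p=3$ and $j=d=2$.

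(iii) The description of $C_G(Q)$ is clear. Let $V_1$ be generated by the remaining $p$-cycle. Then $e_Q$ is the block of $G_{r+p}$ with $\Br_{V_1}(e_Q)e_V=e_V$. By \ref{void:blocks}(b) in weight one, it is $e_{\rho,1}$.
\end{proof}

\begin{lemma}\label{lem:fields}
Let $B$ be a spin block of weight $d$. In the following cases, the values of its irreducible characters generate the field $\Q_p(\sqrt{c\,\kappa(B)})$ over $\Q_p$:
\[
c=\begin{cases}(-1)^\ell\,2&\text{if $d=1$ and $m(B)$ is even,}\\(-1)^\ell\,p&\text{if $d=1$ and $m(B)$ is odd,}\\-1&\text{if $d=2$ and $m(B)$ is odd.}\end{cases}
\]
\end{lemma}

\begin{proof}
By \ref{void:blocks}, only the partitions $\lambda$ with $m_G(\lambda)$ odd contribute. We follow $m=m_G$ and $\kappa=\kappa_G$, the latter modulo squares in $\Q_p$, when a $p$-bar is added.

Increasing a part prime to $p$ by $p$ adds $p$ to $m$. Adjoining parts $a$ and $p-a$ adds $p-2$ to $m$. Either operation changes the parity of $m$ and multiplies $\kappa$ by $(-1)^{\ell+m}2$, where $m$ is the old value. Adjoining the part $p$ preserves the parity of $m$ and multiplies $\kappa$ by $(-1)^\ell p$. Increasing the part $p$ to $2p$ changes the parity of $m$.

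So in the first and third cases, the contributing partitions are those obtained from the core by one and by two operations of the first two kinds, respectively. Such partitions exist. In the second case, the only one is obtained by adjoining the part $p$. The stated values of $c$ follow.
\end{proof}

We shall use the following results of Boltje and Perepelitsky. Recall that a $p$-permutation equivalence induces a bijection with signs between irreducible characters.

\begin{theorem}[{\cite[Theorems 1.1, 1.3(a) and 1.6(a)]{BP}}]\label{thm:BP}
Let $X$ be a splendid Rickard complex between blocks $B$ of $G$ and $B'$ of $G'$, over a large enough $p$-modular system. There are maximal Brauer pairs $(D,e_D)$ and $(D',e_{D'})$, and an isomorphism $\varphi:D'\to D$ of the associated fusion systems, with the following property. Let $Q'\leq D'$, let $Q=\varphi(Q')$, and let $\Delta=\{(\varphi(u),u)\mid u\in Q'\}$. Then the virtual $p$-permutation bimodule $\sum_j(-1)^je_Q\,X^j(\Delta)\,e_{Q'}$, given by the Brauer construction at $\Delta$, lifts to a $p$-permutation equivalence between the blocks $e_Q$ of $C_G(Q)$ and $e_{Q'}$ of $C_{G'}(Q')$.
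\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Theorem \ref{thm:lift}, the existence of an equivalence depends only on the residue field $k$.

\emph{Sufficiency.} Let $B$ have label $(\rho,d)$, and let $\q_B$ be the orthogonal sum of $\q_\rho$ and $\iota$ copies of $\langle1\rangle$. This form has dimension $m(B)$ and signed discriminant $\kappa(B)$. By (\ref{eq:cross}), Lemma \ref{lem:formal} and Theorem \ref{thm:Clifford}, the $\FF_p$-form of $B$ is splendidly Rickard equivalent to the algebra $B^{\varnothing,d}\otimes C(\q_B)$.

Assume (i) and (ii). If $\kappa(B)\kappa(B')$ is a square in $k$, then it is a square in a finite subfield of $k$. Over that subfield $\q_B$ and $\q_{B'}$ are Witt equivalent, and Lemma \ref{lem:formal}(i),(iii) gives the equivalence.

In the remaining case of (iii), $(p,d)=(3,2)$, the number $m(B)$ is even, and $\kappa(B)\equiv-\kappa(B')\pmod3$. Each of $\ws_6^+$ and $\ws_6^-$ has a single spin $3$-block. It has label $(\varnothing,2)$, and its invariants $(m,\kappa)$ are $(0,1)$ and $(2,-1)$ respectively. By the case just treated, $B$ is equivalent to one of these blocks and $B'$ to the other. But $\ws_6^+\cong\ws_6^-$, through the outer automorphism of $S_6$ \cite{Schur}. This isomorphism preserves the centre, so it identifies the two blocks.

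\emph{Necessity.} Let $X$ be a splendid Rickard complex over $k$. We may take $\O$ to be a Cohen ring of $k$, so that $p$ generates its maximal ideal. Lift $X$ to $\O$ and apply Theorem \ref{thm:BP} after a finite extension of scalars.

The order of $D$ is the $p$-part of $(dp)!$, so $d=d'$. By \ref{void:local}, $\varphi$ maps $V'$ onto $V$, and hence carries $\mathcal W_{B'}$ to $\mathcal W_B$. Lemma \ref{lem:local}(i) now gives (ii).

For (iii), we may assume that $(p,d)\neq(3,2)$ or that $m(B)$ is odd. If $(p,d)\neq(3,2)$, let $Q'\leq V'$ be generated by $d-1$ disjoint $p$-cycles. By Lemma \ref{lem:local}(ii), $Q=\varphi(Q')$ has the same form. If $(p,d)=(3,2)$, let $Q=Q'=1$. By Lemma \ref{lem:local}(iii), in either case the two local blocks are defined over $\O$ and have the form
\[
\O Q\otimes B_1\qquad\text{and}\qquad\O Q'\otimes B_1'.
\]
Here $B_1$ and $B_1'$ have the same invariants $m,\kappa$ as $B$ and $B'$, and they fall under the same case of Lemma \ref{lem:fields}.

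The Brauer construction commutes with field extension. So the virtual bimodule of Theorem \ref{thm:BP} is defined over $k$, and its unique $p$-permutation lift is defined over $\O$. Its character thus takes values in $K$. The induced bijection between the irreducible characters of the two local blocks therefore commutes with $\mathrm{Gal}(\overline K/K)$.

Suppose that $\kappa(B)\kappa(B')$ is not a square in $k$. Let $\zeta$ be a primitive $p$-th root of unity. The extension $K(\zeta)/K$ is totally ramified, so $\kappa(B)\kappa(B')$ is not a square in $K(\zeta)$. Choose $\sigma\in\mathrm{Gal}(\overline K/K(\zeta))$ which negates its square root. Then $\sigma$ fixes all characters of $Q$ and $Q'$. It fixes exactly one of $\sqrt{c\,\kappa(B)}$ and $\sqrt{c\,\kappa(B')}$, with $c$ as in Lemma \ref{lem:fields}. So $\sigma$ acts trivially on the irreducible characters of exactly one of the two local blocks. This contradiction proves (iii).
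\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
If $p\equiv3\pmod4$, take the cores $(p+1,1)$ and $(2p+1,p+1,1)$. For these, $|\rho|-h(\rho)$ equals $p$ and $3p$. If $p\equiv1\pmod4$, take $\varnothing$ and $(a)$, where $0<a<p$ is an odd quadratic non-residue. One exists because $a$ and $p-a$ have the same quadratic character.

In each family, the two cores give the same parity of $m$, and their values of $\kappa$ differ by a non-square modulo $p$. For $p=3$ and the family $\ws^+$, the value of $m$ is odd. So Theorem \ref{thm:class} refutes Conjecture \ref{conj:KS} in the family $\ws^+$ for every $d>0$. Using the same two cores in the family $\wa$ as well, we realize all four possibilities for the parity of $m$ and the square class of $\kappa$. The count now follows from Theorem \ref{thm:class}.
\end{proof}

\begin{remark}
A small counterexample can be checked from character values alone. Let $p=3$, and take the weight one blocks of $\ws_5^+$ and $\ws_{10}^+$ with cores $(2)$ and $(5,2)$. Their characters are labelled by $(5),(3,2)$ and by $(8,2),(5,3,2)$. Over $\Q_3$ their centres are $\Q_3\times\Q_3(\sqrt{-3})$ and $\Q_3\times\Q_3(\sqrt3)$. So these blocks are not even derived equivalent over $\Z_3$, although $|\rho|-h(\rho)$ is odd for both cores.
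\end{remark}

\begin{thebibliography}{99}

\bibitem{Boltje} R. Boltje, The Brou\'e invariant of a $p$-permutation equivalence, Ann. Represent. Theory {\bf 1} (2024) 517--537.

\bibitem{BP} R. Boltje, P. Perepelitsky, $p$-Permutation equivalences between blocks of group algebras, J. Algebra {\bf 664} (2025) 815--887; arXiv:2007.09253.

\bibitem{BN25} O. Brunat, R. Nath, Galois automorphisms and Littlewood decompositions, arXiv:2509.13264.

\bibitem{BN26} O. Brunat, R. Nath, On $p$-rationality in double covers of symmetric and alternating groups, arXiv:2609.15244.

\bibitem{BK} J. Brundan, A. Kleshchev, Odd Grassmannian bimodules and derived equivalences for spin symmetric groups, Selecta Math. (N.S.) {\bf 32} (2026) Paper No. 9.

\bibitem{Ca} M. Cabanes, Local structure of the $p$-blocks of $\tilde S_n$, Math. Z. {\bf 198} (1988) 519--543.

\bibitem{CR} J. Chuang, R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, Ann. Math. {\bf 167} (2008) 245--298.

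\bibitem{DH} Y. Du, X. Huang, The refined Brou\'e conjecture for RoCK blocks of double covers of symmetric and alternating groups, arXiv preprint, first posted October 2025.

\bibitem{ELV} M. Ebert, A. D. Lauda, L. Vera, Derived superequivalences for spin symmetric groups and odd $\mathfrak{sl}_2$-categorifications, arXiv:2203.14153.

\bibitem{EKL} A. P. Ellis, M. Khovanov, A. D. Lauda, The odd nilHecke algebra and its diagrammatics, Int. Math. Res. Not. (2014) 991--1062; arXiv:1111.1320.

\bibitem{HH} P. N. Hoffman, J. F. Humphreys, Projective Representations of the Symmetric Groups, Oxford University Press, 1992.

\bibitem{H23} X. Huang, Descent of equivalences for blocks with Klein four defect groups, J. Algebra {\bf 614} (2023) 898--905.

\bibitem{H24} X. Huang, Descent of splendid Rickard equivalences in alternating groups, J. Algebra {\bf 658} (2024) 277--293.

\bibitem{Hum} J. F. Humphreys, Blocks of projective representations of the symmetric groups, J. London Math. Soc. (2) {\bf 33} (1986) 441--452.

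\bibitem{KKT} S.-J. Kang, M. Kashiwara, S. Tsuchioka, Quiver Hecke superalgebras, J. Reine Angew. Math. {\bf 711} (2016) 1--54.

\bibitem{K96} R. Kessar, Blocks and source algebras for the double covers of the symmetric and alternating groups, J. Algebra {\bf 186} (1996) 872--933.

\bibitem{KeLi} R. Kessar, M. Linckelmann, Descent of equivalences and character bijections, in: Geometric and Topological Aspects of the Representation Theory of Finite Groups, Springer Proc. Math. Stat. {\bf 242} (2018) 181--212.

\bibitem{KS} R. Kessar, M. Schaps, Crossover Morita equivalences for blocks of the covering groups of the symmetric and alternating groups, J. Group Theory {\bf 9} (2006) 715--730.

\bibitem{KhL} M. Khovanov, A. D. Lauda, A diagrammatic approach to categorification of quantum groups I, Represent. Theory {\bf 13} (2009) 309--347.

\bibitem{Kl} A. Kleshchev, Linear and Projective Representations of Symmetric Groups, Cambridge University Press, 2005.

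\bibitem{KL22} A. Kleshchev, M. Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, Mem. Amer. Math. Soc. {\bf 309} (2025) no. 1564.

\bibitem{KL25} A. Kleshchev, M. Livesey, RoCK blocks for double covers of symmetric groups over a complete discrete valuation ring, Ann. Represent. Theory {\bf 2} (2025) 85--171.

\bibitem{MY} A. O. Morris, A. K. Yaseen, Some combinatorial results involving shifted Young diagrams, Math. Proc. Cambridge Philos. Soc. {\bf 99} (1986) 23--31.

\bibitem{Rickard} J. Rickard, Splendid equivalences: derived categories and permutation modules, Proc. London Math. Soc. {\bf 72} (1996) 331--358.

\bibitem{Schur} I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, J. Reine Angew. Math. {\bf 139} (1911) 155--250.

\bibitem{WW} J. Wan, W. Wang, Lectures on spin representation theory of symmetric groups, arXiv:1110.0263.

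\end{thebibliography}
\end{document}
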